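\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QIP}{\mathsf{QIP}}
\newcommand{\QSZK}{\mathsf{QSZK}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\hash}{\mathsf{h}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Telescopic Relative Entropy\\ and Laconic Quantum Provers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every problem in quantum statistical zero knowledge ($\QSZK$) has a two-message quantum interactive proof in which the prover answers with one bit. We show that a few more bits, or qubits, add no power. For any constant gap between completeness and soundness, two-message proofs with answers of $O(\sqrt{\log n})$ qubits decide only problems in $\QSZK$. We also show that approximating the optimal probability of identifying one of exponentially many quantum states, to any constant accuracy, is $\QSZK$-complete. The proofs express the value of the prover's semidefinite program, up to a small error, as a linear combination of telescopic relative entropies of efficiently preparable states.
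\end{abstract}

\section{Introduction}

In a two-message quantum interactive proof, a polynomial-time verifier sends a question to an all-powerful prover, receives an answer, and accepts or rejects. If the question has logarithmic length, the prover is useless \cite{BSW}. Short answers are different: Watrous \cite{Wat02} showed that one bit suffices for every problem in $\QSZK$. Following the classical work of Goldreich, Vadhan and Wigderson \cite{GVW}, provers with short answers are called \emph{laconic}.

\begin{definition}
$\QIP_\ell(2,c,s)$ is the class of promise problems that have a two-message quantum interactive proof with completeness $c$, soundness $s$, and an answer of $\ell\ge1$ qubits. The parameters are polynomial-time computable functions of the input length $n$.
\end{definition}

Hu and Liu \cite{HL} recently studied these classes for classical answers, and characterised them by the problem of discriminating several states. They obtained containment in $\QSZK$ in two regimes. The first is that of a one-bit answer with $c-s\ge1/O(\log n)$, which goes beyond the polarisation results of \cite{SV,Wat02,Liu}. The second allows longer answers, but needs a ratio $c/s$ of order $2^{\ell/2}$. They also showed that questions consisting of halves of EPR pairs give only $\mathsf{BQP}$, for a constant gap and $\ell=O(\sqrt{\log n})$.

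This leaves the question whether a longer answer takes a general verifier beyond $\QSZK$. To our knowledge it has been open even for two bits and constant $c$ and $s$. For one bit, the optimal acceptance probability is given by a trace norm. For longer answers it is the value of an exponentially large semidefinite program, with no known closed form.

One step of our proof can be phrased in terms of Audenaert's \emph{telescopic relative entropy} (TRE) \cite{TRE1,TRE2}. For states $\pi,\xi$ and $0<a<1$ it is
\[
S_a(\pi\|\xi)=\frac{S(\pi\|a\pi+(1-a)\xi)}{-\log a},
\qquad S(\pi\|\nu)=\Tr\pi(\log\pi-\log\nu).
\]
Mixing some of $\pi$ into the second argument makes the logarithm stable, with no dependence on the dimension.

\begin{theorem}[{\cite[Proposition 2]{TRE2}}]\label{th:aud}
For a state $\pi$ and operators $X,Y\ge0$,
\[
0\le\Tr\pi\bigl(\log(\pi+X+Y)-\log(\pi+X)\bigr)\le\log(1+\Tr Y).
\]
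\end{theorem}

This stability, of which we need only the elementary commuting case with $Y\propto\pi$, makes the TRE close to a difference quotient of entropies, and entropies can be compared in $\QSZK$. When $\pi$ is maximally mixed, the TRE is a regularised log-determinant. Determinants can encode rational expressions in matrices, including a whole run of an iterative solver for the semidefinite program. We use this chain to answer the question for all constant gaps and all $\ell=O(\sqrt{\log n})$; see Section \ref{sec:main}.

Several ingredients are borrowed. Reduction to a signed combination of entropies is the strategy of \cite{HL} for the trace distance. The solver is a variant of the matrix multiplicative weights method, as applied to quantum proofs in \cite{JUW,Wu}. The encoding is the linearisation trick of free probability \cite{HT,HMS}, and the dimension reduction is the count sketch \cite{CCF,CW}. Section \ref{sec:pre} sets up the last two in the form that we need.

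\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

All spaces are finite-dimensional, and $\log$ is the natural logarithm. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms, and $S(X)=-\Tr X\log X$ for $X\ge0$. Identity tensor factors are often omitted. Uhlmann's theorem and the inequalities of Klein, Golden--Thompson and Powers--St{\o}rmer are used in their standard forms.

If $X$ and $Y$ are Hermitian, with eigenpairs $(x,u)$ and $(y,v)$, then
\begin{equation}\label{eq:entries}
\langle u|f(X)-f(Y)|v\rangle=(f(x)-f(y))\langle u|v\rangle .
\end{equation}
In particular, $\|f(X)-f(Y)\|_2\le\operatorname{Lip}(f)\|X-Y\|_2$.

\subsection{Verifiers, circuits and entropy sums}

A \emph{verifier of size $N$} consists of two unitary circuits, with at most $N$ gates and qubits in total. The first prepares a unit vector $\sum M_{vb}|v\rangle|b\rangle$ in $V\otimes B$. The register $B$ is sent to the prover, and $V$ stays behind in the state $\rho=MM^\dagger$. The answer is a register $A$ of dimension $m=2^\ell$. The second circuit $C$ acts on $A\otimes V$, and its first qubit is measured. The accepting projector is $\Pi=C^\dagger EC$, where $E=|1\rangle\langle1|\otimes\id$. Classical answers are a special case.

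For $0\le P\le\id$ on $A\otimes\C^d$ and $\tau\ge0$ on $\C^d$, put
\[
\omega(P,\tau)=\max\{\Tr P\sigma:\ \sigma\ge0,\ \Tr_A\sigma=\tau\}.
\]
The prover holds a purification of $\rho$ and can produce any extension of it. Hence the maximal acceptance probability is $\omega(\Pi,\rho)$. The function $\omega$ is homogeneous and superadditive in $\tau$, and lies between $0$ and $\Tr\tau$. Averaging over the $m^2$ Pauli operators on $A$ shows that
\begin{equation}\label{eq:dom}
\sigma\le m\,\id_A\otimes\Tr_A\sigma\qquad(\sigma\ge0).
\end{equation}

An \emph{entropy sum} is an expression $q_0+\sum_iq_iS(\nu_i)$, where the $q_i$ are rational and each state $\nu_i$ is given by a circuit. When we construct one within some time bound, the numbers $|q_i|$ are required to obey that bound too. We allow any gates with efficiently computable entries. By the Solovay--Kitaev theorem and Fannes' inequality, conversion to a fixed gate set changes the entropies by an exponentially small amount.

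We use two facts about $\QSZK$, whose honest-verifier and general versions coincide \cite{Wat09}.
\begin{itemize}
\item[(F1)] Given circuits for $\mu_0$ and $\mu_1$, deciding whether $S(\mu_0)-S(\mu_1)$ is at least $1/2$ or at most $-1/2$ is in $\QSZK$ \cite{BST}.
\item[(F2)] Every problem in $\QSZK$ reduces to deciding whether two states, given by circuits, have trace distance at least $1-2^{-n}$ or at most $2^{-n}$ \cite{Wat02}.
\end{itemize}

A circuit \emph{loads} a matrix $Y$ if the component of its output in which all auxiliary qubits are zero equals $\sum Y_{ij}|i\rangle|j\rangle$. Conjugating the gates and swapping the two registers loads $Y^\dagger$. Given circuits that load $Y_1,\dots,Y_r$, and numbers with $\sum|z_i|\le1$, one loads $\sum z_iY_i$ by a linear combination of unitaries \cite{ChW}.

From a circuit that loads $Y$ we also obtain a state of the form
\begin{equation}\label{eq:junk}
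YY^\dagger\oplus J,\qquad J\ge0 .
\end{equation}
To do so, record in a new qubit whether all auxiliary qubits are zero, and discard everything except that qubit and the row register.

\subsection{Resolvent networks}

A matrix of \emph{order} $d$ is one made of $d\times d$ blocks. A \emph{constant} is a matrix $\ba\otimes\id_d$, written $\ba$, where $\ba$ is a possibly rectangular matrix of complex rationals that does not depend on $d$. A \emph{network} takes a square input $X_0$ of any order, and computes square matrices
\[
X_t=\bc_t+\sum_i\ba_{ti}R_{ti}\bb_{ti},\qquad t=1,\dots,r .
\]
Here each $R_{ti}$ is either $X_u$ or $(X_u-z)^{-1}$, for some $u<t$ and some complex rational $z$. The output is $X_r$. Networks commute with direct sums and with changes of basis in $\C^d$.

A network comes with a set of \emph{admissible} inputs. Step $t$ has \emph{size} $\Lambda_t\ge2$ if $\Lambda_t$ bounds the length of its description, the norms of its constants, the numbers $|z|$, and the norms $\|R_{ti}\|$ on all admissible inputs. The description lists all entries of the constants. The \emph{weight} of the network is $\Omega=\prod_t\Lambda_t$. The network is \emph{shielded} if $X_0$ occurs only inside resolvents.

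Sums, extraction of blocks, and the maps $\Tr_A$ and $\id_A\otimes(\cdot)$ take one step. A product takes two, because $XY$ is the upper right block of
\[
\begin{pmatrix}\id&X&0\\0&\id&Y\\0&0&\id\end{pmatrix}^{-1}.
\]
A Lipschitz function of a Hermitian matrix takes one step, up to a small error:

\begin{lemma}\label{lem:approx}
Let $\Lambda\ge2$ and $0<\zeta\le1$. Let $f:\mathbb R\to\mathbb R$ be $\Lambda$-Lipschitz and vanish outside $[-\Lambda,\Lambda]$. There is a real function $\hat f(x)=\sum_ic_i(x-z_i)^{-1}$ with $|f-\hat f|\le\zeta$ on $\mathbb R$, such that $X\mapsto\hat f(X)$ is a step of size $(k\Lambda/\zeta)^{O(1)}$ on all Hermitian $X$ with $k$ block rows.
\end{lemma}
\noindent\textbf{Proof.}
Let $p_y(x)=\frac1{2\pi i}[(x-iy)^{-1}-(x+iy)^{-1}]$ be the Poisson kernel. Since $|f|\le\Lambda^2$,
\[
|f*p_y-f|\le\int\min(\Lambda|u|,2\Lambda^2)\,p_y(u)\,du
\le\sqrt{2\Lambda^3}\int|u|^{1/2}p_y(u)\,du=2\sqrt{\Lambda^3y}.
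\]
Choose $y$ so that this is about $\zeta/3$. The integrand $f(u)p_y(x-u)$ is supported on $[-\Lambda,\Lambda]$ and is $(\Lambda/y)^{O(1)}$-Lipschitz in $u$, uniformly in $x$. So the convolution can be replaced by a Riemann sum with $(\Lambda/\zeta)^{O(1)}$ terms and rounded weights. Each resolvent has norm at most $1/y$.
\qed

\medskip
We also apply the lemma to functions on a bounded interval, after extending them linearly to zero on both sides. All functions used below are explicit, so the approximants can be computed in time polynomial in their size.

\begin{lemma}\label{lem:lin}
Consider a network of weight $\Omega$.
\begin{itemize}
\item[(a)] For admissible inputs of equal order, $\|X_r-X_r'\|_1\le\Omega^5\|X_0-X_0'\|_1$.
\item[(b)] If the network is shielded, then $X_r=\bc+\ba L^{-1}\bb$, where $\ba,\bb,\bc$ are constants, and $L$ is a constant plus a direct sum of zero blocks and copies of $X_0$. The number of blocks of $L$, the norms of the constants, the time to compute them, and $\|L^{-1}\|$ on admissible inputs are all $\Omega^{O(1)}$.
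\end{itemize}
\end{lemma}
\noindent\textbf{Proof.}
By the resolvent identity, step $t$ multiplies the largest difference so far by at most $\Lambda_t^5$. This gives (a).

For (b) we represent each $X_t$, $t\ge1$, in the stated form. The resolvent $(X_0-z)^{-1}$ already has it. If $X_u=\bc+\ba L^{-1}\bb$ and $R=(X_u-z)^{-1}$, then
\begin{equation}\label{eq:schur}
\begin{pmatrix}\bc-z&\ba\\-\bb&L\end{pmatrix}^{-1}
=\begin{pmatrix}0&0\\0&L^{-1}\end{pmatrix}
+\begin{pmatrix}\id\\L^{-1}\bb\end{pmatrix}R\begin{pmatrix}\id&-\ba L^{-1}\end{pmatrix}.
\end{equation}
The upper left block is $R$, so this represents $R$. A sum of terms is represented by the direct sum of their matrices $L$.

To control the growth, let $p_t\ge1$ bound the number of block rows, the norms of the constants, $\|\ba L^{-1}\|$ and $\|L^{-1}\bb\|$, for all steps up to $t$. Let $q_t$ bound $\|L^{-1}\|$ likewise. The first block row and column of (\ref{eq:schur}) have norm at most $\Lambda_t(1+p_{t-1})$. Therefore we can take
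\[
p_t=\Lambda_t^{O(1)}p_{t-1},\qquad q_t=q_{t-1}+\Lambda_t(1+p_{t-1})^2 .
\]
Since $r\le\log_2\Omega$, both $p_r$ and $q_r$ are $\Omega^{O(1)}$. The construction is explicit and takes time $\Omega^{O(1)}$.
\qed

\subsection{Sketches}

Let $D=2^k$. A \emph{seed} consists of a linear map $\hash:\mathbb F_2^b\to\mathbb F_2^k$ and a polynomial $\mathsf p(x)=\sum_{i<j}p_{ij}x_ix_j+\sum_ip_ix_i$ over $\mathbb F_2$. It defines a real matrix $W:\C^{2^b}\to\C^D$ by
\[
W|x\rangle=(-1)^{\mathsf p(x)}|\hash x\rangle .
\]
We call $W$, with a uniformly random seed, a \emph{sketch}.

\begin{lemma}\label{lem:moments}
A sketch satisfies $\E\,W^\dagger W=\id$ and, for every matrix $X$,
\[
\E\|X^\dagger(W^\dagger W-\id)X\|_2^2\le\frac2D\|X\|_2^4,\qquad
\E\|WX\|_2^4\le3\|X\|_2^4 .
\]
If $\Theta$ is the set of seeds, the map $|x\rangle\mapsto|\Theta|^{-1/2}\sum_\theta|\theta\rangle W_\theta|x\rangle$ is implemented by a circuit of size $(b+k)^{O(1)}$.
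\end{lemma}
\noindent\textbf{Proof.}
Among at most four distinct points of $\mathbb F_2^b$, a polynomial of degree at most two can be $1$ at any chosen point and $0$ at the others. Hence the product of the signs at two or four distinct points has mean zero. The entries of $W^\dagger W$ above the diagonal are therefore centred and uncorrelated, with variance $1/D$. The diagonal entries are $1$.

Let $X_x$ be the rows of $X$. The first expectation equals
\[
\frac1D\sum_{x<y}\|X_x^\dagger X_y+X_y^\dagger X_x\|_2^2\le\frac2D\|X\|_2^4 .
\]
The same computation with traces bounds the variance of $\|WX\|_2^2$ by $2\|X\|_2^4/D$.

For the circuit, prepare $\hash$ and the $p_{ij}$ in uniform superposition, compute $\hash x$, and apply the quadratic phase. Hadamard gates on $x$ then turn that register into the coefficients $p_i$.
\qed

\section{Main results}\label{sec:main}

Our first theorem says that laconic quantum provers stay within $\QSZK$.

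\begin{theorem}\label{th:main}
If $c>s$ and $\ell^2/(c-s)^6=O(\log n)$, then
\[
\QIP_\ell(2,c,s)\subseteq\QSZK .
\]
In particular, $\QIP_\ell(2,c,s)=\QSZK$ for all constants $1/2<s<c<1$ and all $1\le\ell=O(\sqrt{\log n})$.
\end{theorem}

So any such proof system can be replaced by one whose answer is a single classical bit, with completeness $1-2^{-n}$ and soundness $1/2+2^{-n}$. The complementary problem has such a proof system too, since $\QSZK$ is closed under complement \cite{Wat02}.

The theorem does not reach inverse-polynomial gaps, and for one classical bit \cite{HL} permits a smaller gap than we do. For $\ell=O(\log n)$ and a constant gap we obtain only a quasi-polynomial reduction to $\QSZK$. This comes from the following quantitative statement, on which the theorem rests.

\begin{proposition}\label{prop:sum}
Given a verifier of size $N$ with $\ell$-qubit answers, and an integer $1/\eps\ge2$, one can construct an entropy sum within $\eps$ of $\omega(\Pi,\rho)$ in deterministic time
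\[
N^{O(1)}\,2^{O(\ell^2/\eps^6)} .
\]
\end{proposition}

When the verifier knows the correct answer in advance, no bound on its length is needed. Let a circuit of size $n$ prepare $\sum_x|x\rangle\langle x|\otimes\rho_x$, where $x$ is a bit string. The \emph{guessing probability} is the maximum of $\sum_x\Tr P_x\rho_x$ over measurements $(P_x)$. By duality \cite{KRS} it equals
\begin{equation}\label{eq:guess}
p_{\rm g}=\min\{\Tr Y:\ Y\ge\rho_x\ \text{for all }x\},
\end{equation}
and $-\log_2p_{\rm g}$ is the conditional min-entropy.

\begin{theorem}\label{th:guess}
Deciding whether $p_{\rm g}\ge c$ or $p_{\rm g}\le s$ is in $\QSZK$ whenever $c-s\ge(\log n)^{-1/7}$, for any number of states. It is $\QSZK$-complete for all constants $0<s<c<1$.
\end{theorem}

The extra ingredient is that a short hash of $x$ is almost exactly as hard to guess as $x$ itself.

\begin{proposition}\label{prop:hash}
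Let $0<\eps\le1/2$ and $2^\ell\ge\eps^{-4}$. Let $\hash$ be a uniformly random linear map into $\mathbb F_2^\ell$, and let $p_{\rm g}(\hash)$ be the optimal probability of guessing $\hash x$. Then
\[
p_{\rm g}\le\E\,p_{\rm g}(\hash)\le p_{\rm g}+5\eps .
\]
\end{proposition}

\section{Proofs}

Everything passes through the next proposition, which turns the trace of a network into an entropy sum. This is where the TRE is used.

\begin{proposition}\label{prop:trace}
Let $K_\theta$, $\theta\in\Theta$, be matrices of order $D$ and equal shape, with $D$ and $|\Theta|$ powers of two. Suppose that a circuit of size at most $\Gamma$ loads $(|\Theta|D)^{-1/2}\bigoplus_\theta K_\theta$. Take a shielded network of weight at most $\Gamma$ for which all Hermitian inputs are admissible, and let $Y_\theta$ be its output on
\[
X_0=\begin{pmatrix}0&K_\theta^\dagger\\K_\theta&0\end{pmatrix}.
\]
Then an entropy sum within $1/\Gamma$ of $\E_\theta\re\Tr Y_\theta/D$ can be constructed in time $\Gamma^{O(1)}$.
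\end{proposition}

We begin by writing the TRE as a difference quotient.

\begin{lemma}\label{lem:tre}
Let $\pi,\xi$ be states and $0<a<1$. For $b\ge0$ define the state $\nu_b=((a+b)\pi+(1-a)\xi)/(1+b)$. Then, for $b>0$, the quantity $(-\log a)S_a(\pi\|\xi)$ is within $b/a$ of
\[
1-S(\pi)+\frac{(1+b)\bigl(S(\nu_b)-\log(1+b)\bigr)-S(\nu_0)}{b}.
\]
\end{lemma}
\noindent\textbf{Proof.}
Let $f(x)=S(\nu_0+x\pi)$. The fraction in the statement is $(f(b)-f(0))/b$. We have $f'(x)=-1-\Tr\pi\log(\nu_0+x\pi)$, so that $S(\pi\|\nu_0)=1-S(\pi)+f'(0)$. Theorem \ref{th:aud}, with $X=(1-a)\xi/a$ and $Y=x\pi/a$, gives $|f'(x)-f'(0)|\le\log(1+x/a)\le b/a$ on $[0,b]$.
\qed

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:trace}.}
Here ``polynomial'' means $\Gamma^{O(1)}$. By Lemma \ref{lem:lin}, $Y_\theta=\bc+\ba L_\theta^{-1}\bb$, where $L_\theta$ has dimension $kD$ for a polynomial $k$. The number $\Tr\bc/D$ is known. Let $\Gamma_1$ be a polynomial bound on $\|L_\theta^{-1}\|$ and $\|L_\theta^{-1}\bb\ba\|$. For $t>0$ and $0\le u\le1/(2\Gamma_1)$, put
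\[
L_{\theta,u}=L_\theta+u\,\bb\ba,\qquad
\delta(u)=\frac1{kD}\,\E_\theta\Tr\log(t+L_{\theta,u}L_{\theta,u}^\dagger).
\]
Since $\|L_{\theta,u}^{-1}\|\le2\Gamma_1$,
\[
0\le\Tr\log(t+L_{\theta,u}L_{\theta,u}^\dagger)-2\log|\det L_{\theta,u}|\le4t\Gamma_1^2kD .
\]
Also $\det L_{\theta,u}=\det L_\theta\det(\id+uL_\theta^{-1}\bb\ba)$. Apply the bound $|\log(1+z)-z|\le|z|^2$, valid for $|z|\le1/2$, to the eigenvalues of $uL_\theta^{-1}\bb\ba$. For $u>0$ this yields
\begin{equation}\label{eq:quot}
\Bigl|\frac1D\E_\theta\re\Tr\ba L_\theta^{-1}\bb-\frac k{2u}(\delta(u)-\delta(0))\Bigr|
\le k\Gamma_1^2\Bigl(u+\frac{2t}u\Bigr).
\end{equation}
Fix an inverse polynomial $u$, and $t=u^2$, so that the right side is at most $1/(2\Gamma)$.

The matrix $\bar L_u=\bigoplus_\theta L_{\theta,u}$ is a linear combination of polynomially many terms, with polynomial coefficients. Each term is a copy of $\id_{|\Theta|D}$, of $\bigoplus K_\theta$ or of its adjoint, placed at a given block position. A maximally entangled state loads $(|\Theta|D)^{-1/2}\id_{|\Theta|D}$. Hence, for a polynomial integer $\alpha\ge k$, we can load both $\bar L_u$ and $\bar L_0$ with the factor $\alpha^{-1}(|\Theta|D)^{-1/2}$. By (\ref{eq:junk}) we can prepare
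\[
\xi_u=\frac{\bar L_u\bar L_u^\dagger}{\alpha^2|\Theta|D}\oplus J_u,
\qquad\pi=\frac{\id}{k|\Theta|D}\oplus0,
\]
and likewise $\xi_0$.

Define $a$ by $a/(1-a)=tk/\alpha^2$. The block $J_u$ does not contribute to the TRE, and direct substitution gives
\[
(-\log a)\,S_a(\pi\|\xi_u)=\log(t/a)-\delta(u).
\]
The same holds with $0$ in place of $u$. Now $1/a$ and $k/u$ are polynomial. So Lemma \ref{lem:tre}, with an inverse polynomial $b$, turns $\frac k{2u}(\delta(u)-\delta(0))$ into an entropy sum with error at most $1/(2\Gamma)$. Together with (\ref{eq:quot}) this proves the proposition.
\qed

\bigskip

Three more lemmas lead to Proposition \ref{prop:sum}. They split the spectrum of $\rho$ into bands, solve the problem on one band by a network, and shrink the dimension so that the band can be loaded. From now on
\[
w=\ell/\eps,\qquad\kappa=2^w,\qquad\gamma_j=\kappa^{-j},\qquad\Gamma=N2^{\ell^2/\eps^6},
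\]
and ``polynomial'' again means $\Gamma^{O(1)}$. All implied constants are absolute. Put
\[
g(x)=\cos\Bigl(\frac{\pi\log_2x}{2w}\Bigr)\quad(1/\kappa\le x\le\kappa),
\]
with $g=0$ elsewhere, and $h(x)=xg(x)^2$. The functions $g_j(x)=g(x/\gamma_j)$ satisfy $\sum_{j\ge0}g_j^2=1$ on $(0,1]$. Thus $\rho=\sum_{j\ge0}\gamma_j\tau_j$, where $\tau_j=h(\rho/\gamma_j)$.

\begin{lemma}\label{lem:bands}
$0\le\omega(\Pi,\rho)-\sum_{j=0}^{N+1}\gamma_j\,\omega(\Pi,\tau_j)\le11\eps$.
\end{lemma}
\noindent\textbf{Proof.}
The first inequality is superadditivity. For the second, let $\sigma$ be optimal for $\rho$, and put $X_j=g_j(\rho)\sigma^{1/2}$ and $Y_j=\sigma^{1/2}g_j(\sigma)$. Then $\Tr_AX_jX_j^\dagger=\gamma_j\tau_j$ and $\sum Y_jY_j^\dagger=\sigma$. By Cauchy--Schwarz,
\begin{equation}\label{eq:gentle}
\omega(\Pi,\rho)-\sum_{j\ge0}\gamma_j\omega(\Pi,\tau_j)
\le\Bigl\|\sigma-\sum_jX_jX_j^\dagger\Bigr\|_1
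\le2\Bigl(\sum_j\|X_j-Y_j\|_2^2\Bigr)^{1/2}.
\end{equation}

We estimate this with the joint spectral distribution of \cite{Connes,NS}. Choose eigenpairs $(x,u)$ of $\id_A\otimes\rho$ and $(y,v)$ of $\sigma$ with probability $y|\langle u|v\rangle|^2$. By (\ref{eq:dom}), $x$ and $y$ are almost surely positive. The curve $(g_j(x))_j$ in $\ell^2$ has speed $\pi/(2w)$ in the variable $\log_2x$, so
\[
\sum_j\|X_j-Y_j\|_2^2=\E\sum_j(g_j(x)-g_j(y))^2\le\Bigl(\frac\pi{2w}\Bigr)^2\E\log_2^2(y/x).
\]
We have $\E(x/y)\le\Tr(\id_A\otimes\rho)=m$. By (\ref{eq:dom}) also $\E(y/x)=\Tr\sigma^2\rho^{-1}\le m$, with the inverse taken on the support. As in the usual bound on the entropy variance \cite{DF}, concavity of $\log^2$ on $[e,\infty)$ gives
\[
\E\log_2^2(y/x)\le\E\log_2^2(y/x+x/y+e)\le\log_2^2(2m+e)\le9\ell^2 .
\]
Hence (\ref{eq:gentle}) is at most $3\pi\eps\le10\eps$.

Finally, the terms with $j>N+1$ involve only eigenvalues of $\rho$ below $\kappa^{-N-1}$. Their sum is at most $2^N\kappa^{-N-1}\le\eps$.
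\qed

\begin{lemma}\label{lem:mmw}
One can construct a network $F$, with weight and construction time $2^{O(\ell^2/\eps^6)}$, that has the following properties. Its admissible inputs are all $P\oplus\tau$ with $P$ Hermitian on $A\otimes\C^d$, $\tau$ Hermitian on $\C^d$, $\|P\|\le2$ and $\|\tau\|\le2\kappa$. Its output is a $d\times d$ matrix with real trace. If $0\le P\le\id$ and $0\le\tau\le\kappa$, then
\[
|\Tr F(P,\tau)-\omega(P,\tau)|\le O(\eps)\,(\Tr\tau+d/\kappa).
\]
\end{lemma}
\noindent\textbf{Proof.}
Set $\lambda=1/\eps$, $\eta=\eps^3/9$, $T=9\ell/\eps^4$ and $\zeta=\eps^2/(m\kappa)$. Start from $H_1=\id_A\otimes f_1(\tau)$, and for $t=1,\dots,T$ compute
\begin{align*}
\hat\sigma_t&=f_2(H_t),&\hat\Delta_t&=\Tr_A\hat\sigma_t-\tau,&Z_t&=f_3(\hat\Delta_t),\\
Q_t&=P-\lambda\,\id_A\otimes Z_t,&H_{t+1}&=H_t+\eta Q_t .
\end{align*}
The output is
\[
F(P,\tau)=\frac1T\sum_{t=1}^T\bigl(\Tr_A(P\hat\sigma_t)-\lambda Z_t\hat\Delta_t\bigr).
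\]

The three functions are supplied by Lemma \ref{lem:approx}, with the following requirements.
\begin{itemize}
\item $f_1$ is within $1$ of $\log((x+1/\kappa)/m)$ on $[0,\kappa]$, and is $O(\ell/\eps)$ on $\mathbb R$.
\item $f_2$ is within $\zeta$ of $e^x$ on $[-\beta,\beta]$, where $\beta=O(\ell/\eps^2)$ is at least $\sup|f_1|+3\lambda\eta T$.
\item $|f_3|\le2$ on $\mathbb R$, and $xf_3(x)\ge|x|-\zeta$ for $|x|\le\beta':=m(e^\beta+1)+2\kappa$. For this, approximate $\max(-1,\min(1,2x/\zeta))$ on $[-\beta',\beta']$ to within $\zeta/(2\beta')$.
\end{itemize}
On admissible inputs, $\|Q_t\|\le3\lambda$, $\|H_t\|\le\beta$ and $\|\hat\Delta_t\|\le\beta'$. There are $O(T)$ steps, each of size $2^{O(\ell/\eps^2)}$. This gives the stated weight.

Now assume $0\le P\le\id$ and $0\le\tau\le\kappa$. Write $\omega=\omega(P,\tau)$ and $\delta=\lambda m\zeta d=\eps d/\kappa$. Define
\[
\sigma_t=e^{H_t},\qquad\Delta_t=\Tr_A\sigma_t-\tau,\qquad v_t=\Tr P\sigma_t-\lambda\Tr Z_t\Delta_t,
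\]
and let $\bar v$ be the average of $v_1,\dots,v_T$. Both $\|\sigma_t-\hat\sigma_t\|_1$ and $\|\Delta_t-\hat\Delta_t\|_1$ are at most $m\zeta d$. Hence $|\Tr F-\bar v|\le3\delta$ and, by the choice of $f_3$,
\begin{equation}\label{eq:pen}
v_t\le\Tr P\sigma_t-\lambda\|\Delta_t\|_1+4\delta .
\end{equation}

First we bound $\bar v$ from above. By Uhlmann's theorem and the Powers--St{\o}rmer inequality, a purification of $\sigma_t$ lies within distance $\|\Delta_t\|_1^{1/2}$ of a purification of some extension of $\tau$. Therefore
\[
\Tr P\sigma_t\le\bigl(\omega^{1/2}+\|\Delta_t\|_1^{1/2}\bigr)^2\le\frac\lambda{\lambda-1}\,\omega+\lambda\|\Delta_t\|_1 .
\]
With (\ref{eq:pen}) this gives $\bar v\le\omega+2\eps\Tr\tau+4\delta$.

For the lower bound we may assume that $u:=\omega-\bar v$ is positive. Let $\sigma$ attain $\omega$, and put
\[
\Phi_t=\Tr\sigma(\log\sigma-H_t)-\Tr\sigma+\Tr e^{H_t}.
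\]
Klein's inequality gives $\Phi_t\ge0$. By (\ref{eq:dom}), operator monotonicity of the logarithm and the choice of $f_1$,
\[
\Phi_1\le(2\log m+e)\Tr\tau+ed/\kappa\le5\ell\Tr\tau+3d/\kappa .
\]
Note that $\Tr Q_t(\sigma-\sigma_t)=\omega-v_t$ and $\eta\|Q_t\|^2\le\eps$. The Golden--Thompson inequality and the bound $e^x\le1+x+x^2$ on $[-1,1]$ give
\[
\Phi_{t+1}-\Phi_t\le-\eta(\omega-v_t)+\eta\eps\Tr\sigma_t .
\]
Summing over $t$ and dividing by $\eta T=\ell/\eps$, we find
\begin{equation}\label{eq:regret}
u\le5\eps\Tr\tau+3\delta+\frac\eps T\sum_t\Tr\sigma_t .
\end{equation}
Since $\|\Delta_t\|_1\ge\Tr\sigma_t-\Tr\tau$, inequality (\ref{eq:pen}) implies
\[
(\lambda-1)\Tr\sigma_t\le\lambda\Tr\tau+4\delta+\omega-v_t .
\]
So the average of $\Tr\sigma_t$ is at most $2\Tr\tau+4\delta+u$. Inserting this in (\ref{eq:regret}) gives $(1-\eps)u\le7\eps\Tr\tau+5\delta$.
\qed

\medskip

Let $F_0$ be the output of $F$ on the zero input of order one. It is computable in polynomial time, and $F_0=O(\eps/\kappa)$ by the lemma. Define
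\[
\Psi(P,\tau)=\Tr F(P,\tau)-dF_0 .
\]
This is unchanged when $\C^d$ is embedded isometrically in a larger space and the inputs are extended by zero. By Lemma \ref{lem:lin}(a), it is Lipschitz in trace norm with a polynomial constant.

Let $\chi$ be the continuous function that is $1$ on $[1/\kappa,\kappa]$, is $0$ outside $(1/(2\kappa),2\kappa)$, and is linear on the two remaining intervals. Put $P_j=\chi(\rho/\gamma_j)\Pi\chi(\rho/\gamma_j)$. By (\ref{eq:dom}), every extension of $\tau_j$ is supported where $\chi(\rho/\gamma_j)=\id$. Hence $\omega(P_j,\tau_j)=\omega(\Pi,\tau_j)$.

Apply Lemma \ref{lem:mmw} on the support of $\chi(\rho/\gamma_j)$, whose dimension we call $d_j$. An eigenvalue $x$ of $\rho$ counts towards $d_j$ only if $\gamma_j<2\kappa x$. Summing a geometric series gives $\sum_j\gamma_jd_j\le4\kappa$. Also $\sum_j\gamma_j\Tr\tau_j=1$. With Lemma \ref{lem:bands} we conclude that
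\begin{equation}\label{eq:value}
\omega(\Pi,\rho)=\sum_{j=0}^{N+1}\gamma_j\Psi(P_j,\tau_j)+O(\eps).
\end{equation}

Next we express each term through a matrix that can be loaded. Let $\phi(x)=\chi(x)/\sqrt x$, with $\phi(0)=0$. For any matrix $K:A\otimes\C^d\to\C^2\otimes\C^{d'}$, define
\begin{equation}\label{eq:PsiK}
G=K^\dagger K,\quad R=K^\dagger EK,\quad
\Psi[K]=\Psi\Bigl(\phi(G)R\phi(G),\,\frac1m\Tr_Ah(G)\Bigr).
\end{equation}
The arguments are admissible, because $0\le R\le G$ and $0\le h\le\kappa$.

\begin{lemma}\label{lem:sketch}
Let $\gamma=\gamma_j$ and $K=C(\id_A\otimes M)/\sqrt\gamma$. Let $W_1,W_2$ be independent sketches into $\C^D$, with joint seed $\theta$, and put
\[
K_\theta=(\id_2\otimes W_2)\,K\,(\id_A\otimes W_1^T).
\]
Then $\gamma\,\E\bigl|\Psi[K_\theta]-\Psi(P_j,\tau_j)\bigr|\le\Gamma^{O(1)}(\gamma D)^{-1/2}$.
\end{lemma}
\noindent\textbf{Proof.}
Let $Y$ be any matrix with range in $V$, with polar decomposition $Y=U|Y|$. Then $Y\phi(Y^\dagger Y)=\chi(YY^\dagger)U$ and $h(Y^\dagger Y)=U^\dagger h(YY^\dagger)U$. By the invariance of $\Psi$,
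\begin{equation}\label{eq:polar}
\Psi[C(\id_A\otimes Y)]=\Psi\bigl(\chi(YY^\dagger)\Pi\chi(YY^\dagger),\,h(YY^\dagger)\bigr).
\end{equation}
For $Y=M/\sqrt\gamma$ this says that $\Psi[K]=\Psi(P_j,\tau_j)$.

We apply the sketches one at a time. The functions $\chi,h,\phi$ have polynomial Lipschitz constants. Each of them maps an operator $X\ge0$ to one of rank at most $2\kappa\Tr X$. We also use $\|Z\|_1\le(\operatorname{rank}Z)^{1/2}\|Z\|_2$.

The first sketch replaces $Y=M/\sqrt\gamma$ by $YW_1^T$. So it replaces $X=YY^\dagger$ by $X'=YW_1^\dagger W_1Y^\dagger$. By (\ref{eq:entries}), the right side of (\ref{eq:polar}) changes by at most
\[
\Gamma^{O(1)}\bigl(\Tr(X+X')\bigr)^{1/2}\|X-X'\|_2 .
\]
By Cauchy--Schwarz and Lemma \ref{lem:moments}, the mean of this is at most $\Gamma^{O(1)}\gamma^{-3/2}D^{-1/2}$.

Now fix $W_1$. Let $G,R$ and $G',R'$ be the matrices in (\ref{eq:PsiK}) before and after the second sketch. The difference $\phi(G)R\phi(G)-\phi(G')R'\phi(G')$ has rank at most $2\kappa\Tr(G+G')$, and equals
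\begin{equation}\label{eq:three}
[\phi(G)-\phi(G')]R\phi(G)+\phi(G')(R-R')\phi(G)+\phi(G')R'[\phi(G)-\phi(G')].
\end{equation}
Write $R=G^{1/2}ZG^{1/2}$ with $\|Z\|\le1$. Since $\|G^{1/2}\phi(G)\|\le1$, the first term has Hilbert--Schmidt norm at most $\|[\phi(G)-\phi(G')]G^{1/2}\|_2$. For $x,y\ge0$ we have
\[
|\phi(x)-\phi(y)|\sqrt x\le\kappa^{O(1)}|x-y| .
\]
For $x\le4\kappa$ this is the Lipschitz bound. For $x>4\kappa$ the left side is at most $\sqrt{2\kappa x}\le x$, and it vanishes unless $|x-y|\ge x/2$. By (\ref{eq:entries}), the first term of (\ref{eq:three}) thus has Hilbert--Schmidt norm at most $\kappa^{O(1)}\|G-G'\|_2$. The same holds for the third term, and the second is bounded by $2\kappa\|R-R'\|_2$.

Treating $h(G)-h(G')$ as for the first sketch, we see that $\Psi[\,\cdot\,]$ changes by at most
\[
\Gamma^{O(1)}\bigl(\Tr(G+G')\bigr)^{1/2}\bigl(\|G-G'\|_2+\|R-R'\|_2\bigr).
\]
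Apply Lemma \ref{lem:moments} to each of the two halves of the matrix that $W_2$ acts on. The mean over $W_2$ is then at most $\Gamma^{O(1)}(\Tr G)^{3/2}D^{-1/2}$. Finally, $\E(\Tr G)^2\le3m^2/\gamma^2$ over $W_1$. So the second change also has mean at most $\Gamma^{O(1)}\gamma^{-3/2}D^{-1/2}$.
\qed

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:sum}.}
It suffices to achieve error $O(\eps)$ and then divide $\eps$ by a constant. By (\ref{eq:value}), we need for each $j\le N+1$ an entropy sum within $O(\eps/N)$ of $\gamma_j\Psi(P_j,\tau_j)$.

Write $\gamma=\gamma_j$. Take $D=\Xi/\gamma$, where $\Xi\ge m$ is a power of two of polynomial size, so large that the error in Lemma \ref{lem:sketch} is at most $\eps/N$. Then $\log D$ is polynomial. It remains to approximate $\Xi\,\E\Psi[K_\theta]/D$.

We first load the input. Prepare the verifier's initial vector together with a maximally entangled state on two copies of $A$, and apply $C$. This loads $\sqrt{\gamma/m}\,K$. Apply the circuits of Lemma \ref{lem:moments} to the row register, except its first qubit, and to $B$. Then copy the seed in the computational basis, and assign one copy to the rows and one to the columns. The result loads
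\[
\Bigl(\frac{\gamma}{m|\Theta|}\Bigr)^{1/2}\bigoplus_\theta K_\theta .
\]
Since $1/D\le\gamma/m$, we can scale this down to $(|\Theta|D)^{-1/2}\bigoplus_\theta K_\theta$.

Next we build a shielded network. Let $X_0$ be the Hermitian matrix formed from $K_\theta$ in Proposition \ref{prop:trace}, and let $G,R$ belong to $K_\theta$. The upper left block of $h(X_0^2)$ is $h(G)$. The lower left block of $X_0\phi(X_0^2)$ is $U=K_\theta\phi(G)$, and $\phi(G)R\phi(G)=U^\dagger EU$. Approximate the functions $h(x^2)$ and $x\phi(x^2)$ to within $\zeta'\le1/3$ by Lemma \ref{lem:approx}. A constant number of steps then produces Hermitian matrices $\hat P,\hat\tau$, within $3\zeta'$ in operator norm of the two arguments of $\Psi$ in (\ref{eq:PsiK}). They are admissible for $F$, and remain so for every Hermitian $X_0$. The Lipschitz property of $\Psi$ gives
\[
\Bigl|\frac{\Psi[K_\theta]}D-\frac{\Tr F(\hat P,\hat\tau)}D+F_0\Bigr|\le\Gamma^{O(1)}\zeta' .
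\]
Choose an inverse polynomial $\zeta'$ that makes this at most $\eps/(N\Xi)$.

These initial steps followed by $F$ form a shielded network. Its weight is polynomial, because $\zeta'$ affects only a constant number of steps. Proposition \ref{prop:trace}, with a suitable power of $\Gamma$ in place of $\Gamma$, gives an entropy sum within $\eps/(N\Xi)$ of $\E\Tr F(\hat P,\hat\tau)/D$. Subtract $F_0$ and multiply by $\Xi$.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th:main}.}
Apply Proposition \ref{prop:sum} with $1/\eps=\lceil4/(c-s)\rceil$. This takes time polynomial in $n$. After subtracting $(c+s)/2$, we have an entropy sum that is at least $\eps$ on yes-instances and at most $-\eps$ on no-instances.

Write its constant term as a multiple of the entropy of a maximally mixed qubit. Multiply the sum by an integer $I$, and round each coefficient to an integer $n_i$. The rounding error is at most $\sum_iS(\nu_i)$, which is polynomial in $n$ and independent of $I$. For a polynomially large $I$, the rounded sum is at least $1$ on yes-instances and at most $-1$ on no-instances. It equals $S(\mu_0)-S(\mu_1)$, where
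\[
\mu_0=\bigotimes_{n_i>0}\nu_i^{\otimes n_i},\qquad
\mu_1=\bigotimes_{n_i<0}\nu_i^{\otimes|n_i|}.
\]
The containment now follows from (F1).

For the converse, take the two states of (F2), send one of them at random, and ask which it was. This has completeness at least $1-2^{-n}$ and soundness at most $1/2+2^{-n}$.
\qed

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:hash}.}
The first inequality holds because one may guess $x$ and then hash it. For the second we use a collision estimate, in the spirit of the leftover hash lemma \cite{TSSR}.

Let $m=2^\ell$ and $\rho=\sum_x\rho_x$, and restrict to the support of $\rho$. Add $\eps\rho$ to a minimiser in (\ref{eq:guess}). This gives $Y>0$ with
\[
\Tr Y=p_{\rm g}+\eps,\qquad\rho_x\le Y,\qquad\rho\le Y/\eps .
\]
For each hash value $z$, let $M_z$ be the block row $(\rho_x^{1/2})_{\hash x=z}$. The diagonal blocks of $M_z^\dagger Y^{-1}M_z$ are at most $\id$. Let $O_z$ be its off-diagonal part, and let $E_z$ be the spectral projector of $O_z$ for $(-\infty,\eps]$. Then $E_zM_z^\dagger Y^{-1}M_zE_z\le1+\eps$, and hence $M_zE_zM_z^\dagger\le(1+\eps)Y$. Since $\id-E_z\le O_z^2/\eps^2$,
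\[
\sum_{\hash x=z}\rho_x=M_zM_z^\dagger\le(1+\eps)Y+\eps^{-2}M_zO_z^2M_z^\dagger .
\]
Consequently,
\begin{equation}\label{eq:hash}
p_{\rm g}(\hash)\le(1+\eps)(p_{\rm g}+\eps)+\eps^{-2}\sum_z\|M_zO_z\|_2^2 .
\end{equation}

Block $y$ of $M_zO_z$ is the sum of $\rho_xY^{-1}\rho_y^{1/2}$ over those $x\ne y$ with $\hash x=\hash y$. For fixed $y$, these collision events are pairwise independent and have probability $1/m$. Thus
\[
\E\sum_z\|M_zO_z\|_2^2\le\frac1m\sum_x\Tr\rho_xY^{-1}\rho Y^{-1}\rho_x
+\frac1{m^2}\sum_y\|(\rho-\rho_y)Y^{-1}\rho_y^{1/2}\|_2^2 .
\]
We have $\rho_xY^{-1}\rho_x\le\rho_x$ and $\rho Y^{-1}\rho\le\rho/\eps$. So the first sum is at most $1/\eps$, and the second is at most
\[
2\Tr\rho Y^{-1}\rho Y^{-1}\rho+2\sum_y\Tr\rho_yY^{-1}\rho_yY^{-1}\rho_y\le2/\eps^2+2\le4/\eps^2 .
\]
With $m\ge\eps^{-4}$, the last term of (\ref{eq:hash}) has mean at most $\eps+4\eps^4\le2\eps$. The first term is at most $p_{\rm g}+3\eps$.
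\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th:guess}.}
Let $\eps=(c-s)/10$ and $\ell=\lceil4\log_2(1/\eps)\rceil$. The verifier prepares the given state and keeps $x$. It sends the other register together with a random classical $\hash$, and accepts if the answer is $\hash x$. The maximal acceptance probability is $\E\,p_{\rm g}(\hash)$. By Proposition \ref{prop:hash}, this proof system has completeness $c$ and soundness $(c+s)/2$. Since $\ell^2/\eps^6=O(\eps^{-7})=O(\log n)$, Theorem \ref{th:main} applies.

For hardness, fix $k$ with $2^{-k}<s$. Encode each of $k$ uniformly random bits in the two states of (F2). On yes-instances $p_{\rm g}\ge1-k2^{-n}$, and on no-instances $p_{\rm g}\le2^{-k}+k2^{-n}$.
\qed

\end{document}
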